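\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[letterpaper,margin=2.6cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\newtheorem*{mainthm}{Theorem \ref{main}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\TDS}{\textup{TDS}}
\newcommand{\CPE}{\textup{CPE}}
\newcommand{\Mix}{\textup{Mix}}

\title{Mixing, completely positive entropy and descriptive complexity:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Darji and Garc\'ia-Ramos proved that the mixing maps of a Cantor space with completely positive entropy form a coanalytic set that is not Borel. We give a short proof that uses no entropy pairs, ranks or transfinite induction. The proof is an explicit Borel reduction, so it also shows that the set is complete coanalytic, as they asked.
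\end{abstract}

\section{Introduction}

How hard is it to decide whether a mixing system has a non-trivial factor of zero entropy? Systems with no such factor are said to have completely positive entropy (CPE). Blanchard introduced this property in \cite{B92} and described it by entropy pairs in \cite{B93}. Barbieri and Garc\'ia-Ramos \cite{BG} showed that the associated entropy rank can be an arbitrarily large countable ordinal, and Salo \cite{Salo} did the same for subshifts. Westrick \cite{West} proved that the rank is a $\Pi^1_1$-rank and that CPE is a complete coanalytic property of $\Z^2$-systems.

The main theorem of Darji and Garc\'ia-Ramos \cite{DG} says that CPE is coanalytic and not Borel even among the mixing maps of a Cantor space. Their proof, the only one we know of, follows a relation through a transfinite sequence of closures in order to produce mixing systems of arbitrarily high rank. It then applies the boundedness theorem for $\Pi^1_1$-ranks. This method does not give completeness, and they ask whether completeness can be proved in ZFC \cite[Question 6.1]{DG}. We prove their theorem in this stronger form.

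\begin{mainthm}
Let $X$ be a Cantor space. Then $\Mix(X)\cap\CPE(X)$ is complete coanalytic. In particular, it is coanalytic and not Borel.
\end{mainthm}

The proof rests on an elementary fact. A compact set $A\subseteq[0,1]$ is countable exactly when every continuous function that is constant on each component of $[0,1]\setminus A$ is constant. We place this fact inside a mixing system by stacking countably many points of a binary subshift as rows, and reading each column as the binary expansion of a real number. The resulting set of real sequences contains enough line segments for the intermediate value theorem to apply.

The general plan comes from \cite{DG}. There too, one starts from Hurewicz's set of countable compacta, defines a relation on a countable power of a mixing zero entropy subshift, multiplies by a full shift, and passes to a factor that glues related points. Earlier, Salo \cite{Salo} had realized invariant relations as entropy pairs. Two ingredients are new here. The first is the relation given by binary expansions, for which Proposition~\ref{segments} replaces the transfinite analysis of \cite[Section 5.1]{DG}. The second is formula \eqref{pi}, which does the gluing inside a fixed Cantor system and makes the construction Borel. Apart from textbook facts, we quote only Hurewicz's theorem and the existence of one mixing minimal subshift of zero entropy.

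Section 2 contains definitions and three routine facts, with proofs. Section 3 contains the construction and the proof of the theorem. Section 4 states a question.

\section{Preliminaries}

Let $\N=\{1,2,\dots\}$. A \textbf{Cantor space} is a space homeomorphic to $C=\{0,1\}^{\N}$. Equivalently, it is non-empty, compact, metrizable, zero-dimensional and has no isolated points. We write $[u]\subseteq C$ for the cylinder of a finite word $u$.

We order $C$ lexicographically. The operations $\min$ and $\max$ are continuous, because the first $k$ digits of the result depend only on the first $k$ digits of the arguments. The map
\[
s:C\to[0,1],\qquad s(c)=\sum_{k\ge1}2^{-k}c_k,
\]
is continuous, non-decreasing and onto.

\subsection{Topological dynamics}

A \textbf{topological dynamical system (TDS)} is a non-empty compact metrizable space $X$ with a continuous map $T:X\to X$. It is \textbf{mixing} if, for all non-empty open $U$ and $V$, the set $T^{-n}U\cap V$ is non-empty for all large $n$. A \textbf{factor map} is a continuous surjection that intertwines the dynamics. A TDS has \textbf{CPE} if each of its factors with more than one point has positive topological entropy. We compute entropy with $(n,\varepsilon)$-separated sets.

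Every shift map is denoted by $\sigma$. The full shift $\Omega^{\Z}$ over a non-empty compact metrizable alphabet $\Omega$ is mixing. Both mixing and zero entropy pass to factors and to countable products.

Let $\TDS(X)$ and $C(X,\R)$ be the Polish spaces of continuous maps $X\to X$ and $X\to\R$, with the uniform topology. The subsets $\Mix(X)$ and $\CPE(X)$ of $\TDS(X)$ consist of the mixing maps and of the maps with CPE.

We detect zero entropy factors with functions, a point of view found in Kerr \cite[Section 4]{Kerr}.

\begin{definition}
Let $(X,T)$ be a TDS and $f\in C(X,\R)$. Let $N(T,f,n,\varepsilon)$ be the largest cardinality of a subset of $X$ in which any two distinct points $x,x'$ satisfy $|f(T^ix)-f(T^ix')|>\varepsilon$ for some $0\le i<n$. We call $f$ \textbf{deterministic} if $\frac1n\log N(T,f,n,\varepsilon)\to0$ for every $\varepsilon>0$.
\end{definition}

\begin{lemma}\label{functions}
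Let $(X,T)$ be a TDS.
\begin{enumerate}
\item If $\varphi:(X,T)\to(Z,S)$ is a factor map, then $g\in C(Z,\R)$ is deterministic if and only if $g\circ\varphi$ is.
\item If $(X,T)$ has zero entropy, then every $f\in C(X,\R)$ is deterministic.
\item $(X,T)$ has CPE if and only if every deterministic $f\in C(X,\R)$ is constant.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (1) holds because $N(T,g\circ\varphi,n,\varepsilon)=N(S,g,n,\varepsilon)$, and (2) follows from the uniform continuity of $f$. By (1) and (2), a non-trivial zero entropy factor gives a non-constant deterministic function.

Conversely, let $f$ be non-constant and deterministic. Then $x\mapsto(f(T^jx))_{j\ge0}$ is a factor map onto a non-trivial subsystem $Z$ of a one-sided shift. Give $Z$ the metric $\sup_j2^{-j}\min\{1,|z_j-z'_j|\}$. If $2^{-k}\le\varepsilon$, then an $(n,\varepsilon)$-separated subset of $Z$ has at most $N(T,f,n+k,\varepsilon)$ points. Hence $Z$ has zero entropy.
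\end{proof}

\subsection{Descriptive set theory}

Our reference is \cite{Kechris}. A subset of a Polish space is \textbf{coanalytic} if its complement is a continuous image of a Borel subset of a Polish space. It is \textbf{complete coanalytic} if, in addition, every coanalytic subset of a Polish space is its preimage under some Borel map. Such a set is not Borel.

Let $\K$ be the compact metrizable space of compact subsets of $[0,1]$, with the Vietoris topology.

\begin{theorem}[Hurewicz, {\cite[Theorem 27.5]{Kechris}}]\label{hurewicz}
The set $\{A\in\K: A\text{ is countable}\}$ is complete coanalytic.
\end{theorem}

\begin{proposition}\label{upper}
For every compact metrizable $X$, the set $\Mix(X)\cap\CPE(X)$ is coanalytic.
\end{proposition}

\begin{proof}
For open $U$ and $V$, the condition $T^{-n}U\cap V\ne\emptyset$ is open in $T$. Mixing can be tested on a countable base, so $\Mix(X)$ is Borel. The condition $N(T,f,n,\varepsilon)\ge k$ is open in $(T,f)$, and determinism can be tested with rational $\varepsilon$. So the pairs $(T,f)$ with $f$ non-constant and deterministic form a Borel set. By Lemma~\ref{functions}(3), its projection to $\TDS(X)$ is the complement of $\CPE(X)$.
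\end{proof}

Our examples will be subsystems of one fixed system. The usual coding of a perfect tree by its splitting nodes turns them into maps of $C$.

\begin{lemma}\label{coding}
Let $(Z,S)$ be a TDS on a Cantor space. For $A\in\K$, let $X_A\subseteq Z$ be a Cantor space with $S(X_A)\subseteq X_A$. Suppose that $\{A:X_A\cap V\ne\emptyset\}$ is Borel for every clopen $V\subseteq Z$. Then there is a Borel map $A\mapsto T_A\in\TDS(C)$ such that $(C,T_A)$ is conjugate to $(X_A,S)$.
\end{lemma}

\begin{proof}
We may assume that $Z=C$. Let $w_A(\emptyset)$ be the longest common prefix of the points of $X_A$. For a binary word $u$ and $i\in\{0,1\}$, let $w_A(ui)$ be the longest common prefix of the points of $X_A\cap[w_A(u)i]$. These words exist and are finite, since $X_A$ has no isolated points. There is a homeomorphism $H_A:C\to X_A$ with $H_A([u])=X_A\cap[w_A(u)]$ for all $u$. Put $T_A=H_A^{-1}SH_A$.

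By induction on $u$ and the hypothesis, $w_A(u)$ is a Borel function of $A$, with countably many values. We have $T_A([u])\subseteq[v]$ exactly when $X_A$ misses the clopen set $[w_A(u)]\setminus S^{-1}[w_A(v)]$, so this condition on $A$ is Borel. The sets $\{T:T([u])\subseteq[v]\}$ form a countable subbase of $\TDS(C)$, and the lemma follows.
\end{proof}

\section{Complexity of mixing systems with CPE}

For each $A\in\K$ we build a mixing Cantor system $X_A$ that has CPE exactly when $A$ is countable. Section~\ref{topological} defines a relation $B_A$ on a fixed zero entropy system $Y$. Section~\ref{entropy} constructs $X_A$, whose deterministic functions come from functions on $Y$ that identify $B_A$-related points. We start from a classical example.

\begin{theorem}[Petersen \cite{Petersen}]
There is a subshift $P\subseteq\{0,1\}^{\Z}$ with more than one point that is minimal, mixing and has zero entropy.
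\end{theorem}

Let $Y=P^{\N}$, with the shift acting on all coordinates at once. We view $y\in Y$ as an array with \textbf{rows} $y^1,y^2,\ldots\in P$ and \textbf{columns}
\[
y_n=(y^1_n,y^2_n,\dots)\in C,\qquad n\in\Z.
\]
Both symbols occur in $P$, so the column $y_0$ takes every value in $C$. The system $(Y,\sigma)$ is mixing and has zero entropy. An invariant probability measure on $P$ has full support by minimality, so its countable power $\mu$ is an invariant probability measure on $Y$ with full support.

\subsection{Topological construction}\label{topological}

For $A\in\K$, let
\[
B_A=\{(y,y')\in Y^2:\text{for every $n\in\Z$, no point of $A$ lies strictly between $s(y_n)$ and $s(y'_n)$}\}.
\]

\begin{proposition}\label{segments}
Let $A\in\K$ be countable. If $F\in C(Y,\R)$ satisfies $F(y)=F(y')$ for all $(y,y')\in B_A$, then $F$ is constant.
\end{proposition}

\begin{proof}
We claim that for all $m\ge0$ and $y^1,\dots,y^m,u,v\in P$,
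\begin{equation}\label{tails}
F(y^1,\dots,y^m,u,u,\dots)=F(y^1,\dots,y^m,v,v,\dots).
\end{equation}
For $c\in C$, let $\gamma(c)\in Y$ have first rows $y^1,\dots,y^m$, and let its row $m+j$ be $u$ if $c_j=0$ and $v$ if $c_j=1$. Then $\gamma$ is continuous and $s(\gamma(c)_n)=\ell_n(s(c))$, where
\[
\ell_n(t)=\sum_{k=1}^m2^{-k}y^k_n+2^{-m}\bigl((1-t)u_n+tv_n\bigr).
\]
The affine map $\ell_n$ is determined by $m+2$ bits, so only finitely many such maps occur. Therefore
\[
D=\{t\in[0,1]:\ell_n(t)\in A\text{ for some non-constant }\ell_n\}
\]
is countable and compact.

If no point of $D$ lies strictly between $s(c)$ and $s(c')$, then $(\gamma(c),\gamma(c'))\in B_A$, and so $F(\gamma(c))=F(\gamma(c'))$. This applies in particular when $s(c)=s(c')$. Since $s$ is a quotient map, $F\circ\gamma=G\circ s$ for a continuous $G:[0,1]\to\R$. The same observation shows that $G$ is constant on each of the countably many components of $[0,1]\setminus D$. Thus $G$ has countable range, and it is constant by the intermediate value theorem. The equality $G(0)=G(1)$ is \eqref{tails}.

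Now fix $v\in P$. For $y\in Y$ and $m\ge1$, two applications of \eqref{tails} give
\[
F(y^1,\dots,y^m,v,v,\dots)=F(y^1,\dots,y^m,y^m,y^m,\dots)=F(y^1,\dots,y^{m-1},v,v,\dots).
\]
By induction, the left side equals $F(v,v,\dots)$. Letting $m\to\infty$ gives $F(y)=F(v,v,\dots)$.
\end{proof}

\subsection{Entropy construction}\label{entropy}

For $A\in\K$, let
\[
\Omega_A=\{(a,b)\in C^2:a\le b\text{ and no point of $A$ lies strictly between $s(a)$ and $s(b)$}\}.
\]
Meeting an open interval is stable under small changes of $A$ and of the endpoints. So the set of triples $(A,a,b)$ with $(a,b)\in\Omega_A$ is closed in $\K\times C^2$. In particular, $\Omega_A$ is compact. It contains the diagonal of $C^2$.

Define $\pi:(C^2)^{\Z}\times Y\to(C^3)^{\Z}$ by
\begin{equation}\label{pi}
\pi(\omega,y)_n=\bigl(a_n,\ \min\{y_n,a_n\},\ \max\{y_n,b_n\}\bigr),\qquad\text{where }\omega_n=(a_n,b_n).
\end{equation}
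The effect of $\pi$ at time $n$ is to collapse the order interval $[a_n,b_n]$. The map $\pi$ is continuous and commutes with the shifts. Our system is the shift on
\[
X_A=\pi(\Omega_A^{\Z}\times Y).
\]

\begin{lemma}\label{cantor}
Each $X_A$ is a Cantor space, and $(X_A,\sigma)$ is mixing. For every clopen $V\subseteq(C^3)^{\Z}$, the set $\{A:X_A\cap V\ne\emptyset\}$ is closed.
\end{lemma}

\begin{proof}
The system $X_A$ is a factor of the mixing system $\Omega_A^{\Z}\times Y$, so it is mixing. It is compact and zero-dimensional. Replacing $\omega_n$ by $(c,c)$ with $c\ne a_n$ changes $\pi(\omega,y)$ at coordinate $n$ and nowhere else. As $n$ can be arbitrarily large, no point is isolated. The last set is the projection to $\K$ of the compact set $\{(A,\omega,y):\omega\in\Omega_A^{\Z},\ \pi(\omega,y)\in V\}$.
\end{proof}

The next lemma is the standard argument of inserting blocks independently. Barak and Lindenstrauss \cite{BL} use it in the same way for mean dimension.

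\begin{lemma}\label{noise}
If $\Phi$ is a deterministic function on $\Omega_A^{\Z}\times Y$, then $\Phi(\omega,y)$ does not depend on $\omega$.
\end{lemma}

\begin{proof}
Suppose that $|\Phi(\alpha,z)-\Phi(\beta,z)|=3\varepsilon>0$. By continuity, there are $m$ and an open set $U\ni z$ such that $|\Phi(\omega,y)-\Phi(\omega',y)|>\varepsilon$ whenever $y\in U$ and $\omega,\omega'$ agree on $[-m,m]$ with $\alpha,\beta$ respectively.

Fix $n$. Since $\int\sum_{i=0}^{n-1}1_U(\sigma^iy)\,d\mu(y)=n\mu(U)$, some $y$ visits $U$ at no fewer than $n\mu(U)$ times in $[0,n)$. Among these times, choose a set $J$ of size at least $n\mu(U)/(2m+1)$ within one residue class modulo $2m+1$. The windows $[i-m,i+m]$, $i\in J$, are disjoint, so we can fill each one independently with the central block of $\alpha$ or of $\beta$. This gives $2^{|J|}$ points $(\omega,y)$, any two of which are separated by $\Phi$ by more than $\varepsilon$ at some time in $J$. Hence
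\[
N(\sigma\times\sigma,\Phi,n,\varepsilon)\ge2^{n\mu(U)/(2m+1)}\qquad\text{for all }n.
\]
As $\mu(U)>0$, the function $\Phi$ is not deterministic.
\end{proof}

\begin{proposition}\label{reduction}
The system $(X_A,\sigma)$ has CPE if and only if $A$ is countable.
\end{proposition}

\begin{proof}
We use Lemma~\ref{functions}(3) in both directions.

Let $A$ be countable, and let $f$ be a deterministic function on $X_A$. By Lemmas~\ref{functions}(1) and~\ref{noise}, there is $F\in C(Y,\R)$ with $f(\pi(\omega,y))=F(y)$ on $\Omega_A^{\Z}\times Y$. Given $(y,y')\in B_A$, take $a_n=\min\{y_n,y'_n\}$ and $b_n=\max\{y_n,y'_n\}$. This defines $\omega\in\Omega_A^{\Z}$, and
\[
\pi(\omega,y)_n=(a_n,a_n,b_n)=\pi(\omega,y')_n\qquad\text{for all }n.
\]
Thus $F(y)=F(y')$. By Proposition~\ref{segments}, $F$ is constant, and hence so is $f$.

Let $A$ be uncountable. Then $A$ contains a Cantor space, so it carries a non-atomic Borel probability measure $\nu$. The function $g(c)=\nu([0,s(c)])$ on $C$ is continuous and non-decreasing, and it takes the values $0$ and $1$. Moreover, $g(a)=g(b)$ for all $(a,b)\in\Omega_A$. Define $f\in C(X_A,\R)$ by $f(x)=g(p)+g(q)-g(a)$, where $x_0=(a,p,q)$. For $\omega\in\Omega_A^{\Z}$ and $y\in Y$, the equality $g(a_0)=g(b_0)$ gives
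\[
f(\pi(\omega,y))=\min\{g(y_0),g(a_0)\}+\max\{g(y_0),g(a_0)\}-g(a_0)=g(y_0).
\]
So $f$ is not constant. The function $y\mapsto g(y_0)$ is deterministic, because $Y$ has zero entropy. By Lemma~\ref{functions}(1), applied to the projection onto $Y$ and then to $\pi$, the function $f$ is deterministic too.
\end{proof}

\begin{theorem}\label{main}
Let $X$ be a Cantor space. Then $\Mix(X)\cap\CPE(X)$ is complete coanalytic. In particular, it is coanalytic and not Borel.
\end{theorem}

\begin{proof}
We may take $X=C$. The set is coanalytic by Proposition~\ref{upper}. Lemmas~\ref{coding} and~\ref{cantor} give a Borel map $A\mapsto T_A$ from $\K$ to $\TDS(C)$ such that $(C,T_A)$ is conjugate to the mixing system $(X_A,\sigma)$. By Proposition~\ref{reduction}, $T_A\in\Mix(C)\cap\CPE(C)$ if and only if $A$ is countable. Theorem~\ref{hurewicz} completes the proof.
\end{proof}

\begin{remark}
Two further conclusions of \cite{DG} also follow.

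First, minimality of $P$ was used only to obtain an invariant measure of full support. So $P$ may instead be a non-trivial mixing zero entropy binary subshift with dense periodic points \cite{Weiss,FKKL}, taken two-sided. Then every $X_A$ has dense periodic points, so the Devaney chaotic maps with CPE do not form a Borel set.

Second, the entropy rank is a $\Pi^1_1$-rank on $\CPE(C)$ \cite{West,DG2}, so the maps with CPE and rank at most a given countable ordinal form a Borel set. By Theorem~\ref{main}, the rank is unbounded on $\Mix(C)\cap\CPE(C)$.
\end{remark}

\section{Questions}

Each $X_A$ factors onto the full shift $C^{\Z}$ through the coordinates $a_n$, and so has infinite entropy. The construction therefore does not decide the following.

\begin{question}
Among the subshifts of $\{0,1\}^{\Z}$, do those that are mixing and have CPE form a complete coanalytic set?
\end{question}

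\end{document}
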